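\documentclass{llncs}
\usepackage{amsmath,amssymb,paralist,tikz}
\let\doendproof\endproof
\renewcommand\endproof{\hfill$\qed$\doendproof}
\newcommand{\eps}{\varepsilon}

\title{Compacting Planar Orthogonal Drawings and Planar L-Drawings Is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Compaction is the problem of choosing coordinates for a planar orthogonal drawing whose shape is already fixed. It has been known to be NP-hard for over 25 years, but its approximability has remained open. We show that, for every $\eps>0$, it is NP-hard to approximate the area within $n^{1/2-\eps}$, the perimeter and the longest edge within $n^{1/3-\eps}$, and the total edge length within $n^{1-\eps}$. The last exponent is optimal. The same construction shows that the ink of a planar L-drawing with given ports is NP-hard to approximate within $n^{1/2-\eps}$. A second reduction excludes every constant factor for the height, both of orthogonal drawings and of upward-planar drawings with a given upward embedding.
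\end{abstract}

\section{Introduction}

An \emph{L-drawing} puts the vertices of a directed graph on the integer grid, no two in the same row or column, and routes every edge first vertically and then horizontally. Edges may share parts of their segments, and the \emph{ink} of the drawing is the length of their union. Angelini et al.~\cite{ldraw} introduced this model and proved that minimizing the ink is NP-hard when crossings are allowed. Chaplick et al.~\cite{planarl} considered \emph{planar} L-drawings, in which no two edges cross. They showed that deciding existence is NP-complete, but takes linear time once the embedding and the port of every edge at both of its ends are prescribed. What remains after such a test is to choose the coordinates. We ask how well this can be done.

This question is an instance of \emph{compaction}, the last step of the topology-shape-metrics approach to orthogonal drawing. There, one fixes a planar embedding, then the angles and bends~\cite{tamassia}, and finally the edge lengths. Patrignani~\cite{patrignani} proved that the last step is NP-hard for the area, the total edge length, and the length of the longest edge. Minimizing the area is NP-hard even for cycles~\cite{evans}. Bridgeman et al.~\cite{turn} traced the difficulty to \emph{kitty corners}, pairs of reflex corners of a face that point at each other. Without them, the area can be minimized in linear time, and the problem is fixed-parameter tractable in their number~\cite{param}. Klau and Mutzel~\cite{klau} gave an exact integer program. Bannister, Eppstein, and Simons~\cite{bes} obtained polynomial inapproximability for compacting drawings \emph{with crossings}. To our knowledge, no constant-factor approximation has been found or ruled out for the planar problem, which is the one that arises in the topology-shape-metrics approach.

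Upward-planar drawings lead to a one-dimensional version of the question. A directed graph is upward planar if and only if it is a subgraph of a planar st-graph~\cite{dt}, and for a given upward embedding such a supergraph can be built face by face~\cite{bdlm}. A planar st-graph can be drawn with height equal to the length of its longest path. In general, however, there are many supergraphs to choose from. The related problem of bounding the vertical span of the edges is studied in~\cite{span}.

We show that none of these compaction problems has a good approximation algorithm unless $\mathrm{P}=\mathrm{NP}$. Throughout, $n$ is the number of vertices and $\eps>0$ is an arbitrary constant.
\begin{inparaenum}[(i)]
\item The total edge length of a planar orthogonal drawing with a given shape cannot be approximated within $n^{1-\eps}$ (Theorem~\ref{th:length}). Ratio $n$ is trivial, so the exponent is optimal.
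\item The area cannot be approximated within $n^{1/2-\eps}$, and the perimeter and the longest edge cannot be approximated within $n^{1/3-\eps}$ (Theorem~\ref{th:area}).
\item The ink of a planar L-drawing with given embedding and ports cannot be approximated within $n^{1/2-\eps}$ (Theorem~\ref{th:ink}).
\item The height of an orthogonal or upward-planar drawing cannot be approximated within any constant, nor within $n^{c/\log\log n}$ for some $c>0$ under the Exponential Time Hypothesis (Theorem~\ref{th:height}).
\end{inparaenum}
We do not know whether the bounds in (ii)--(iv) are tight.

Our starting point is the known fact that two kitty corners must be separated horizontally or vertically~\cite{turn,klau}. We use it to encode a formula in a grid whose rows and columns compete for these separations. We also use the standard technique of enlarging a gap by substituting an instance into itself.

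\section{Preliminaries}

\paragraph{\bf Shapes.}
Consider a connected graph in which every edge is declared either horizontal, with a western and an eastern end, or vertical, with a southern and a northern end. A \emph{drawing} of it is a planar straight-line drawing on the integer grid that respects these directions. If a drawing exists, the graph is a \emph{shape}. The directions determine the angles at the vertices and hence the faces. By the angle sums, they also determine the outer face. Thus, shapes are the orthogonal representations of~\cite{tamassia}, with bends regarded as vertices.

The \emph{width} and the \emph{height} of a drawing are the side lengths of its bounding box. \emph{Area} and \emph{perimeter} refer to this box as well. Some drawing of a shape can be found in polynomial time~\cite{tamassia}, and deleting its empty rows and columns makes both side lengths smaller than~$n$. This is an $O(n)$-approximation for all objectives that we consider for shapes.

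\paragraph{\bf Ports and Upward Embeddings.}
As in~\cite{planarl}, a \emph{port assignment} of a directed graph prescribes for each edge whether it leaves its tail at the top or at the bottom, and whether it enters its head from the left or from the right. Replacing the coordinates of an L-drawing by their ranks preserves planarity, the embedding, and the ports.

An \emph{upward embedding} consists of the left-to-right orders of the incoming and of the outgoing edges at each vertex in some upward-planar drawing. For a connected graph, it determines the faces and the outer face. In the upward-planar drawings below, edges are strictly $y$-monotone curves and vertices have integer $y$-coordinates.

\paragraph{\bf Formulas.}
A CNF formula is \emph{monotone} if each clause is \emph{positive} (has no negated variable) or \emph{negative} (has only negated variables). We assume that every variable occurs and that no clause is empty or repeats a variable. Satisfiability of monotone formulas is NP-complete~\cite{gold}.

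It remains NP-complete for formulas given with a planar monotone rectilinear layout~\cite{bk}. In such a layout the variables are disjoint segments of a line, the positive clauses lie on one side, the negative clauses lie on the other, and clauses are joined to their variables without crossings. Reading along the line gives an order of all occurrences with two properties: the occurrences of each variable are consecutive, and no two clauses $C,D$ of the same sign have occurrences in the pattern $C,D,C,D$. We call a monotone formula with such an order \emph{nested}.

The Exponential Time Hypothesis (ETH)~\cite{eth} implies that 3-SAT with $\nu$ variables cannot be solved in time $2^{o(\nu)}$.

\section{Edge Length, Area, and Ink}\label{se:grid}

Let $\varphi$ be a monotone formula with $m$ occurrences of variables. It has at most $m$ variables and at most $m$ clauses. In Section~\ref{sse:grid} we turn $\varphi$ into a shape $T$. The three subsequent sections attach different amplifiers to the boundary of~$T$.

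\subsection{The Test Grid}\label{sse:grid}

We start from a rectangular grid graph whose lines are of two kinds, \emph{walls} and \emph{tracks}. From west to east, the vertical lines are two walls and then, for each variable $z$, the \emph{bundle} of $z$ followed by a wall. To define the bundles, list the clauses with the negative ones first. The bundle of $z$ has one track for each occurrence of $z$, in the order of this list.

From south to north, the horizontal lines are two walls and then the following tracks, each followed by a wall:
\begin{compactenum}[(1)]
\item one track for each negative clause, in the order of the list;
\item one \emph{spare} track for each positive occurrence, in the west-to-east order of the corresponding vertical tracks;
\item one spare track for each negative occurrence, ordered in the same way;
\item one track for each positive clause, in the order of the list.
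\end{compactenum}
The wall between groups (2) and (3) is the \emph{middle wall}.

The vertical track of an occurrence has two \emph{breaks}: the point where it meets the track of its clause, and the point where it meets its spare track. The break below the middle wall is \emph{early} and the other one is \emph{late}. So the clause break is early for a negative occurrence and late for a positive one. The construction gives the following.
\begin{compactenum}[(T1)]
\item A horizontal track has at most one break in each bundle. Hence none of the eight grid points around a break is a break.
\item Within a bundle, the early breaks lie on strictly higher tracks as we go from west to east. The same holds for the late breaks.
\end{compactenum}

We obtain the \emph{test grid} $T$ by splitting every break into two nonadjacent vertices. Vertex $u$ keeps the edges to the west and to the south, and vertex $v$ keeps the edges to the east and to the north; see Fig.~\ref{fig}a--b. The graph $T$ is connected and has $O(m^2)$ vertices and edges.

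\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=.58,>=stealth]
\begin{scope}
\node at (-.7,0) {(a)};
\draw[gray] (0,0) rectangle (4,4);
\draw[thick] (0,1)--(3,1)--(3,0) (1,4)--(1,2)--(4,2);
\fill (3,1) circle (3pt) node[right] {$u$};
\fill (1,2) circle (3pt) node[left] {$v$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\node at (-.7,0) {(b)};
\draw[gray] (0,0) rectangle (4,4);
\draw[thick] (0,3)--(1,3)--(1,0) (2,4)--(2,1)--(4,1);
\fill (1,3) circle (3pt) node[above] {$u$};
\fill (2,1) circle (3pt) node[below] {$v$};
\end{scope}
\begin{scope}[xshift=13.5cm,inner sep=1.5pt]
\node at (-1.1,0) {(c)};
\node (l) at (0,0) {$l$}; \node (r) at (4,0) {$r$};
\node (u) at (2,1.2) {$u$}; \node (v) at (2,2.8) {$v$};
\node (L) at (0,4) {$l'$}; \node (R) at (4,4) {$r'$};
\foreach \p/\q in {l/L,r/R,l/u,r/u,v/L,v/R} \draw[->,thick] (\p)--(\q);
\draw[->,dashed] (u)--(L); \draw[->,dashed] (r)--(v);
\end{scope}
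\end{tikzpicture}
\caption{(a)--(b) Two drawings of a break. (c) The face of a switch (Section~\ref{se:height}); the dashed edges resolve it to the left.}
\label{fig}
\end{figure}

Each clause and each variable defines a \emph{test}, which consists of four vertices $a,s,b,t$ on the boundary of $T$.
\begin{compactitem}
\item For a clause, $s$ and $t$ are the western and the eastern end of its track, and $a$ and $b$ are the western and the eastern end of the wall just below the track. The \emph{entry} of the test is $y(s)-y(a)$, and its \emph{exit} is $y(t)-y(b)$.
\item For a variable, $s$ is the southern end of the first track of its bundle and $t$ is the northern end of the last track. Vertices $a$ and $b$ are the southern and the northern end of the wall just west of the bundle. The entry is $x(s)-x(a)$, and the exit is $x(t)-x(b)$.
\end{compactitem}
In both cases, $as$ is an edge of $T$.

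To cover L-drawings as well, we work with a relaxation of drawings. An assignment of coordinates to the vertices of $T$ is \emph{admissible} if the following conditions hold, where edges are traversed eastward or northward.
\begin{compactenum}[({A}1)]
\item The $x$-coordinate increases along horizontal edges, and the $y$-coordinate increases along vertical edges.
\item The other coordinate does not decrease along an edge of a track, and it does not increase along an edge of a wall.
\item At every break, $x(u)<x(v)$ or $y(u)<y(v)$.
\end{compactenum}

\begin{lemma}\label{le:admissible}
Every drawing of $T$ is admissible.
\end{lemma}
\begin{proof}
Only (A3) needs an argument. By (T1), the western neighbor of $u$ and the northern neighbor of $v$ are joined by a path that goes one edge north and one edge east. So the former lies to the left of $v$, and the latter lies above $u$. If $x(v)\le x(u)$ and $y(v)\le y(u)$, then the point $(x(v),y(u))$ is on the western edge of $u$ and on the northern edge of $v$. This contradicts planarity.
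\end{proof}

\begin{lemma}\label{le:no}
If $\varphi$ is unsatisfiable, then in every admissible assignment some test has an exit that is at least as large as its entry.
\end{lemma}
\begin{proof}
Suppose that every exit is smaller than the corresponding entry. By (A2) for the wall from $a$ to $b$, we have $y(t)<y(s)$ for every clause and $x(t)<x(s)$ for every variable. Call a break \emph{dropping} if $y(u)>y(v)$. By (A2), the track of every clause has a dropping break. By (A3), every dropping break has $x(u)<x(v)$.

Assume that a variable has a negative and a positive occurrence whose clause breaks both drop. The track of the negative one lies further west. Start at the vertex $s$ of this variable and walk east along the bottom wall to that track. Follow it north to the middle wall, walk east to the track of the positive occurrence, follow this track north to the top wall, and walk east to $t$. The only breaks on the way are the two dropping ones. Hence the $x$-coordinate never decreases, which contradicts $x(t)<x(s)$.

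We can therefore make all literals with a dropping clause break true at the same time. This satisfies $\varphi$.
\end{proof}

\begin{lemma}\label{le:yes}
Let $M>3m$ be an integer. Then $T$ has a drawing with width and height at most $6mM$ and edge lengths at most $2M$ in which all entries exceed $M$ and all exits have the same value~$\delta$. If $\varphi$ is satisfiable, we can achieve $\delta=3m$.
\end{lemma}
\begin{proof}
Put consecutive walls at distance $2M$. The breaks cut the tracks into \emph{pieces}. The \emph{offset} of a horizontal (vertical) piece is its distance from the nearest wall to the south (west). On a horizontal track with $j\le m$ breaks, give the pieces the offsets $3m-j,\dots,3m$ from west to east. On the $k$-th of the $d$ tracks of a bundle, give the three pieces the offsets
\[
3(m-d+k)-2,\qquad 3(m-d+k)-1,\qquad 3(m-d+k)
\]
from south to north. All these numbers lie in $[1,3m]$. We now \emph{shift} some of the pieces, that is, add $M$ to their offsets. We claim that the result is a drawing whenever the following two conditions hold.
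\begin{compactenum}[(i)]
\item Where a bundle meets a horizontal wall, the tracks with a shifted piece form a suffix of the bundle.
\item At every break, at least one of the two tracks has its two incident pieces either both shifted or both unshifted.
\end{compactenum}

Indeed, all offsets lie strictly between $0$ and $2M$, and by (i) the vertical lines meet every horizontal wall in the correct order. Consider the strip between two consecutive horizontal walls. The vertical lines that have no break in the strip cut it into rectangles. By (T1), each rectangle contains either at most one horizontal edge, or one break with its four edges. In the second case, the edges at $u$ and at $v$ cut smaller rectangles off the southwestern and the northeastern corner. These are disjoint, since (ii) gives $x(v)=x(u)+1$ or $y(v)=y(u)+1$. This proves the claim.

Shifting all pieces gives the first statement, with $\delta=M+3m$. The size bound holds because there are at most $2m+2$ walls in each direction.

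Now take a satisfying assignment. On each vertical track, select the early break if its variable is true and the late break otherwise. On the track of each clause, select the break of one true literal. Shift exactly the pieces that precede the selected break of their track; in particular, shift nothing on the spare tracks. Condition (i) follows from (T2). The vertical track of a true literal selects its spare break, so no break is selected twice, and (ii) holds. On every track other than a spare one, the first piece is shifted and the last piece is not. Hence all entries exceed $M$ and all exits equal $3m$.
\end{proof}

\subsection{Total Edge Length}

\begin{theorem}\label{th:length}
For every $\eps>0$, it is NP-hard to approximate the minimum total edge length of a drawing of a shape within a factor of $n^{1-\eps}$.
\end{theorem}
\begin{proof}
Let $M>3m$. For each test of $T$, subdivide $as$ into $M$ edges. Attach to $b$ and to $t$ a path of $M$ edges each, leading east for a clause and north for a variable. For $i=1,\dots,M$, join the $i$-th new vertices of the two paths by an edge, called a \emph{rung}. Every drawing from Lemma~\ref{le:yes} extends to the new graph, with unit edges on the attached paths. So we have a shape with $n=O(mM)$ vertices. In any of its drawings, each rung is as long as the exit of its test.

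If $\varphi$ is satisfiable, we obtain total edge length at most $O(m^2)\cdot 2M+2m\cdot M(2+3m)=O(m^2M)$. Otherwise, since all entries are at least $M$, Lemmas~\ref{le:admissible} and~\ref{le:no} yield in every drawing a test whose rungs have total length at least $M^2$. The ratio is $\Omega(M/m^2)$. For $M=m^C$ with a sufficiently large constant $C$, it exceeds $n^{1-\eps}$ for all large~$m$.
\end{proof}

\subsection{Area, Perimeter, and Longest Edge}

A single large exit hardly affects the area. We therefore arrange many test grids so that their exits add up, while their entries do not.

A \emph{box} is a shape whose outer face is bounded by a cycle that is drawn as a rectangle. A drawing of a box can be stretched to any larger width and height. Given a box $X$, we form a \emph{cell} from $T$ by attaching one copy of $X$ to each test. For a clause, the eastern side of the copy replaces the edge $as$. For a variable, the northern side does. Let $a'$ be the southwestern corner of the copy. For a clause, $y(a')=y(a)=y(b)$ and the entry is the height of the copy. For a variable, $x(a')=x(a)=x(b)$ and the entry is the width of the copy.

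Fix an integer $N>3m$. We define the \emph{array} $A(X)$ by describing a drawing of it. Choose $M\ge N$ such that $X$ has a drawing of width and height at most $M$, and take a drawing of $T$ from Lemma~\ref{le:yes}, with common exit $\delta$. It extends to a drawing of the cell inside a square of side $7mM$. Let $P=7mM+N\delta+2$. Divide $[0,NP]^2$ into $N\times N$ square \emph{rooms} by $N+1$ horizontal and $N+1$ vertical \emph{fences}, with a vertex wherever two fences meet. For $0\le i,j<N$, put a copy of the cell into room $(i,j)$, with the southwestern corner of its square at
\[
(iP+1+j\delta,\; jP+1+i\delta).
\]
For each clause, join $a'$ to the western fence and $t$ to the eastern fence of the room by horizontal edges. For each variable, join $a'$ to the southern fence and $t$ to the northern fence by vertical edges. These edges end at new vertices on the fences and cross nothing.

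The cell in room $(i+1,j)$ is exactly $\delta$ higher than the cell in room $(i,j)$. So the two edges that belong to the same clause reach the fence between these rooms at the same point, which we make a single vertex. The same applies to the variables in rooms $(i,j)$ and $(i,j+1)$. The resulting graph and its edge directions depend only on $\varphi$, $X$, and $N$. Thus $A(X)$ is a box with $O(N^2(m^2+m|X|))$ vertices, where $|X|$ is the number of vertices of~$X$.

\begin{lemma}\label{le:array}
The array $A(X)$ has the following properties.
\begin{compactenum}[(a)]
\item If $\varphi$ is satisfiable and $X$ has a drawing of width and height at most $M$, where $M\ge N$, then $A(X)$ has a drawing of width and height at most $12mNM$.
\item If $\varphi$ is unsatisfiable and every drawing of $X$ has area at least $V$, then every drawing of $A(X)$ has area at least $N^3V/(16m)$.
\item If $\varphi$ is unsatisfiable and every drawing of $X$ has width and height at least $N$, then the width and the height of any drawing of $A(X)$ sum to at least $N^3/m$.
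\end{compactenum}
\end{lemma}
\begin{proof}
For (a), use the drawing above with $\delta=3m$. Then $P\le 12mM$.

For (b) and (c), consider any drawing of $A(X)$, with width $W$ and height $H$. The fences are straight, and every cell lies in its room because the shape determines the embedding. Let $w_i$ be the width of the $i$-th column of rooms and let $h_j$ be the height of the $j$-th row.

Fix a row $j$ and a clause. The edges of this clause meet the vertical fences in $N+1$ vertices, all of which lie in row $j$. From one of these vertices to the next, the $y$-coordinate grows by the exit of the clause in the room between them. Hence these $N$ exits sum to at most $h_j$. Summing over all rows and clauses, and arguing in the same way for the variables, we get
\begin{equation}\label{eq:sum}
\sum \text{clause exits}\le mH \qquad\text{and}\qquad \sum\text{variable exits}\le mW,
\end{equation}
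where the sums range over all rooms. All exits are positive. By Lemmas~\ref{le:admissible} and~\ref{le:no}, every room has a test whose exit is at least its entry. Under the hypothesis of (c), this exit is at least $N$. Then \eqref{eq:sum} gives $N^3\le m(W+H)$, as claimed.

For (b), note that at least $N/2$ columns have $w_i\le 2W/N$ and at least $N/2$ rows have $h_j\le 2H/N$. They meet in at least $N^2/4$ rooms. In each of these rooms, pick a test whose exit is at least its entry. Suppose that at least $N^2/8$ of the picked tests belong to clauses. The copy of $X$ at such a test has width at most $2W/N$ and area at least $V$. So its height, which is the entry, is at least $VN/(2W)$. By~\eqref{eq:sum},
\[
mH\;\ge\;\frac{N^2}{8}\cdot\frac{VN}{2W}.
\]
Otherwise, at least $N^2/8$ of the picked tests belong to variables, and the same inequality holds with $W$ and $H$ exchanged. In both cases, $WH\ge N^3V/(16m)$.
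\end{proof}

\begin{theorem}\label{th:area}
For every $\eps>0$, it is NP-hard to approximate the minimum area of a drawing of a shape within a factor of $n^{1/2-\eps}$. It is also NP-hard to approximate the minimum perimeter, or the minimum length of the longest edge, within a factor of $n^{1/3-\eps}$.
\end{theorem}
\begin{proof}
Let $X_0$ be a rectangle with $N$ edges on each side, and let $X_k=A(X_{k-1})$. For constant $k$, the box $X_k$ has $n=O(m^kN^{2k+1})$ vertices. If $\varphi$ is satisfiable, Lemma~\ref{le:array}(a) gives a drawing of $X_k$ of width and height at most $N(12mN)^k$. Otherwise, by Lemma~\ref{le:array}(b), every drawing has area at least $N^2(N^3/(16m))^k$. The ratio between the two areas is $\Omega(N^k/m^{3k})$.

Let $N=m^C$ for a constant $C>3$. Then the reduction takes polynomial time, and the ratio is $\Omega(n^\gamma)$ with
\[
\gamma=\frac{k(C-3)}{k+(2k+1)C}.
\]
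For sufficiently large constants $k$ and $C$, we have $\gamma>1/2-\eps$.

For the perimeter we use $X_1$, which has $O(mN^3)$ vertices. By Lemma~\ref{le:array}(a) and~(c), its longer side can be made at most $12mN^2$ if $\varphi$ is satisfiable, and is at least $N^3/(2m)$ otherwise. The ratio is $\Omega(N/m^2)$, which exceeds $n^{1/3-\eps}$ for large $C$ and~$m$.

For the longest edge, add two paths of three edges outside $X_1$. One goes east, north, and west from the southeastern to the northeastern corner. The other goes north, east, and south from the northwestern to the northeastern corner. Their middle edges are as long as the sides of $X_1$, and their other edges can have length~$1$. So the same two bounds apply.
\end{proof}

\subsection{Ink of Planar L-Drawings}

An L-drawing has no straight walls or tracks, since its vertices have distinct coordinates. This is why (A2) only asks for inequalities.

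\begin{theorem}\label{th:ink}
For every $\eps>0$, it is NP-hard to approximate within a factor of $n^{1/2-\eps}$ the minimum ink of a planar L-drawing of a plane directed graph with a given port assignment, even if such a drawing is known to exist.
\end{theorem}
\begin{proof}
Let $B>3m$ and $M=B^2$. Subdivide the edge $as$ of each test of $T$ into $M$ wall edges. Then build a directed graph with ports in three steps.

First, replace every edge $pq$, where $p$ is the western or southern end, by a new \emph{midpoint} $w$ and two directed edges.
\begin{compactitem}
\item If $pq$ is horizontal, $(w,p)$ enters $p$ from the right and $(w,q)$ enters $q$ from the left. On a track, $(w,p)$ leaves $w$ at the bottom and $(w,q)$ leaves it at the top. On a wall, these two ports of $w$ are exchanged.
\item If $pq$ is vertical, $(p,w)$ leaves $p$ at the top and $(q,w)$ leaves $q$ at the bottom. On a track, $(p,w)$ enters $w$ from the left and $(q,w)$ enters it from the right. On a wall, these two ports of $w$ are exchanged.
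\end{compactitem}
These ports enforce (A1) and (A2).

Second, add a vertex $c$ for each break. An edge $(c,u)$ leaves $c$ at the bottom and enters $u$ from the left, and an edge $(v,c)$ leaves $v$ at the top and enters $c$ from the right. Then $c$ lies above and to the left of both $u$ and $v$. If $x(v)<x(u)$ and $y(v)<y(u)$, the two edges cross at $(x(v),y(u))$. So every planar L-drawing satisfies (A3).

Third, add $B$ \emph{rung vertices} for each test. For a clause, each rung vertex has an edge from its bottom to the right port of $b$ and an edge from its top to the right port of $t$. For a variable, each rung vertex receives an edge from the top of $b$ at its left port and an edge from the top of $t$ at its right port. The two segments at a rung vertex form its \emph{rung}, whose length is the exit of the test. The graph now has $n=O(mB^2)$ vertices.

Any drawing from Lemma~\ref{le:yes}, with the subdivision vertices placed on grid points, yields a planar L-drawing as follows. Perturb the vertices slightly so that their coordinates become distinct and (A2) holds strictly. This is possible because each vertex lies on at most one maximal horizontal path and at most one maximal vertical path. Put each midpoint halfway between its neighbors; its two edges then stay close to the original edge. Put each vertex $c$ about half a unit east and half a unit south of the grid vertex northwest of its break. In Fig.~\ref{fig}a--b, its edges run inside the face between $u$ and $v$. They join the western edge of $u$ from above and the northern edge of $v$ from the left, whereas the perturbed tracks branch off downward and to the right, respectively. So no crossing arises. Put the rungs east of the grid for clauses and north of it for variables. Finally, break any remaining ties by a further small perturbation and pass to ranks.

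The embedding obtained in this way is the same for all drawings from Lemma~\ref{le:yes}, if we keep the rung vertices in a fixed order. We prescribe this embedding. In particular, the instance always has a planar L-drawing.

If $\varphi$ is unsatisfiable, consider any planar L-drawing with the given ports. It is admissible and all entries are at least $M$. By Lemma~\ref{le:no}, some test has $B$ rungs of length at least $M$. They lie on distinct grid lines, so the ink is at least $B^3$.

If $\varphi$ is satisfiable, use the drawing with $\delta=3m$. Apart from the rungs, it is a union of $O(m^2)$ curves that are monotone in both coordinates: one for each edge of $T$, two for each break, and two segments for each test. Each has length at most $2n$. The length of a rung of a clause is one more than the number of vertices whose $y$-coordinate lies strictly between $y(b)$ and $y(t)$. These include the $B$ rung vertices of this clause, but no other rung vertices. They include only $O(m)$ vertices from the subdivided edge $as$ of this clause, since $\delta=3m$, and none from the other subdivided edges. All remaining vertices of the graph number $O(m^2)$. So the rung has length $B+O(m^2)$, and the same holds for the variables. The ink is thus
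\[
O(m^2n)+2mB\,(B+O(m^2))=O(m^3B^2).
\]

The ratio is $\Omega(B/m^3)$. For $B=m^C$ with a sufficiently large constant $C$, it exceeds $n^{1/2-\eps}$ for all large $m$.
\end{proof}

\section{Height and Upward-Planar Drawings}\label{se:height}

The test grid relies on a conflict between the two coordinates, so it gives no bound for the height alone. In this section we use a different reduction, which treats upward-planar and orthogonal drawings together.

Let $G$ be a connected directed graph with an upward embedding. We define $S(G)$ by turning every edge of $G$ into a vertical edge and every vertex into a horizontal path. From west to east, this path visits the ends of the incoming edges and then the ends of the outgoing edges, each in their left-to-right order. A drawing of $S(G)$ assigns a $y$-coordinate to every vertex of $G$. The next lemma is a variant of the usual construction of visibility representations.

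\begin{lemma}\label{le:visibility}
Let $G$ be a connected spanning subgraph of a plane st-graph $G^*$ whose longest path has $h$ edges. Then $S(G)$ has a drawing of height $h$, and $G$ has an upward-planar drawing of height $h$ with the upward embedding inherited from~$G^*$.
\end{lemma}
\begin{proof}
It suffices to draw $S(G^*)$. Order the vertices and edges of $G^*$ by reachability. This partial order is the intersection of two linear orders $<_1$ and $<_2$, where $<_1$ lists the incoming edges, and also the outgoing edges, of each vertex from left to right~\cite{kr,tp}. Let $y(w)$ be the length of a longest path ending at $w$. Draw each edge vertically, using its rank in $<_1$ as its $x$-coordinate.

Let $e$ be an edge whose closed $y$-range contains $y(w)$, where $w$ is not an end of $e$. Then $e$ is incomparable to $w$ and to every edge $f$ at $w$. If $e$ were between $f$ and $w$ in $<_1$, then $<_2$ would list these three in the reverse order. This is impossible, because $f$ and $w$ are comparable. So $e$ misses the path of $w$. It also follows that, of two paths at the same height, neither contains an end of the other. Hence the drawing is planar.

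For the upward-planar drawing, shrink each horizontal path to one of its points and reroute the incident edges within vertical distance $1/3$ of the path.
\end{proof}

\subsection{Switch Graphs}

We build a directed graph from bottom to top, together with an upward-planar drawing. At any time we have a left-to-right list of \emph{wires}, which are edges whose heads have not been placed yet. There are three operations.
\begin{compactitem}
\item A \emph{junction} is a new vertex at which some consecutive wires end and some new wires start. We use junctions to \emph{split} a wire and to \emph{merge} wires.
\item To \emph{mark} a wire, we end it at a new vertex, add a \emph{marked edge} from there to a second new vertex, and restart the wire at that vertex.
\item A \emph{switch} ends three consecutive wires at new vertices $l,u,r$ and starts three wires at new vertices $l',v,r'$, both from left to right. It adds the edges $(l,l')$, $(r,r')$, $(l,u)$, $(r,u)$, $(v,l')$, and $(v,r')$. They bound an inner face; see Fig.~\ref{fig}c.
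\end{compactitem}
A labeling $\lambda$ of the vertices by $0$ and $1$ is \emph{valid} if it does not decrease along any edge, every marked edge goes from $0$ to $1$, and every switch satisfies
\begin{equation}\label{eq:switch}
\lambda(u)\le\max\{\lambda(l'),\lambda(r')\}\qquad\text{and}\qquad \lambda(v)\ge\min\{\lambda(l),\lambda(r)\}.
\end{equation}

Let $\varphi$ be a nested formula. Its \emph{switch graph} $G$ starts with a vertex $\sigma$ that emits three wires: the \emph{spine}, with a \emph{spacer} on either side. We then carry out the following steps for each variable $z$, in the given order.
\begin{compactenum}[1.]
\item Split each of the two spacers next to the spine into two wires. The outer ones remain spacers. Apply a switch to the two inner ones and the spine, and merge its middle output into its left output. Call the two resulting wires $p$ and $q$, from left to right.
\item Process the positive occurrences of $z$ in order. Suppose that the current one is the $i$-th of the $d$ occurrences in its clause.
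\begin{compactitem}
\item If $i=1$, split the spacer next to $q$ into wires $e_1,\dots,e_d$ and a spacer, from left to right, and mark $e_1$. If $i>1$, merge the spacer next to $q$ into~$q$.
\item Then, if $i<d$, apply a switch to $q,e_i,e_{i+1}$. Its outputs are the new $q$, a spacer, and the new $e_{i+1}$. If $i=d$, merge $e_d$ into $q$.
\end{compactitem}
\item Process the negative occurrences of $z$ in the mirrored way on the left side, with $p$ in the role of $q$.
\item Split $p$ into two wires and apply a switch to them and $q$. Mark the middle output, and merge the three wires into the new spine.
\end{compactenum}
After the last variable, all remaining wires end at a vertex $\tau$.

Step~2 is well defined. Between two occurrences, the wires to the right of $q$ consist of one group for each clause that has been started but not finished, the most recent one first, followed by a final spacer. A group consists of a spacer and the remaining $e$-wires of its clause. Since $\varphi$ is nested, an occurrence with $i>1$ belongs to the clause of the first group. So $e_i$ is next to $q$ when it is needed.

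\begin{lemma}\label{le:valid}
The switch graph has a valid labeling if and only if $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Let $\lambda$ be valid. For a variable $z$, consider the switch of Step~4, and set $z$ to true if and only if its vertex $r$ has label $1$. Its vertex $v$ precedes a marked edge and therefore has label $0$. By \eqref{eq:switch}, its vertices $l$ and $r$ do not both have label $1$. The successive wires named $q$ lie on a directed path to $r$, and those named $p$ lie on a directed path to $l$. So a label $1$ on the first path implies that $z$ is true, and a label $1$ on the second path implies that $z$ is false.

Consider a positive clause. After the mark, the tail of $e_1$ has label $1$. If $i<d$ and the tail of $e_i$ has label $1$ at the $i$-th occurrence, then so has the vertex $u$ of the switch applied there. By \eqref{eq:switch}, the tail of the new $q$ or the tail of the new $e_{i+1}$ has label $1$. Since $e_d$ is merged into $q$, some variable of the clause is true. Negative clauses are symmetric.

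Conversely, take a satisfying assignment. We first give values to the wires. The spine has value $1$. Spacers, wires newly split off a spacer, and middle outputs of switches have value $0$. A mark changes the value from $0$ to $1$. Wire $p$ and its two copies in Step~4 have value $\bar z$, and $q$ has value $z$. After the switch of the $i$-th occurrence of a clause, $e_{i+1}$ has value $1$ exactly if the first $i$ literals of the clause are false. Up to mirroring, every switch then transforms the values in one of the ways
\[
(0,1,0)\mapsto(\bar z,0,z),\qquad (\alpha,\beta,0)\mapsto(\alpha,0,\beta\wedge\bar\alpha),\qquad (\bar z,\bar z,z)\mapsto(\bar z,0,z).
\]
Label $l,r,l',v,r'$ by the values of their wires, and label $u$ by the maximum of the three input values. This respects the six edges of the switch and~\eqref{eq:switch}. Label $\sigma$ by $0$, label $\tau$ and each junction by the maximum value of their incoming wires, and label each marked edge by $0$ and $1$.

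It remains to check that no wire has a smaller value than the junction it starts from. The only nontrivial case is the merge of $e_d$ into $q$ or $p$. If $e_d$ has value $1$, the last literal of the clause must be true, so the receiving wire has value $1$ too.
\end{proof}

\subsection{Amplifying the Gap}

Let $K$ be the number of edges of the switch graph $G$. Let $G_0$ be a directed path with $K$ edges from $\sigma$ to $\tau$. For $k\ge1$, obtain $G_k$ from $G$ by replacing each marked edge by a copy of $G_{k-1}$, whose vertices $\sigma$ and $\tau$ become the tail and the head of that edge. The graph $G_k$ has at most $K^{k+1}$ edges and inherits an upward embedding. The face of every switch remains an inner face.

\begin{lemma}\label{le:height}
The graph $S(G_k)$ is a shape. For drawings of $S(G_k)$, and also for upward-planar drawings of $G_k$ with its upward embedding, the minimum height is at most $(k+1)K$ if $\varphi$ is satisfiable and at least $2^kK$ otherwise.
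\end{lemma}
\begin{proof}
We \emph{resolve} a switch \emph{to the left} by adding the edges $(u,l')$ and $(r,v)$, and \emph{to the right} by adding $(u,r')$ and $(l,v)$. Either pair can be drawn upward inside the face of the switch; see Fig.~\ref{fig}c. After all switches are resolved, $\sigma$ is the only source and $\tau$ is the only sink, so we have a plane st-graph. By Lemma~\ref{le:visibility}, $S(G_k)$ is a shape.

Let $\varphi$ be satisfiable and let $\lambda$ be a valid labeling of $G$. We claim that each switch has a resolution along whose edges $\lambda$ does not decrease. If neither resolution works, then
\[
\bigl(\lambda(u)>\lambda(l')\ \text{ or }\ \lambda(r)>\lambda(v)\bigr)
\quad\text{and}\quad
\bigl(\lambda(u)>\lambda(r')\ \text{ or }\ \lambda(l)>\lambda(v)\bigr).
\]
Two of the four combinations contradict \eqref{eq:switch}. In the other two, $\lambda$ decreases along $(l,l')$ or $(r,r')$. This proves the claim. With these resolutions, no directed path of $G$ contains two marked edges. Use them in every copy of $G$ within $G_k$. Then a directed path uses at most $K$ edges of the top level, and it uses edges of at most one copy of $G_{k-1}$. By induction it has at most $(k+1)K$ edges, and Lemma~\ref{le:visibility} gives the upper bound.

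For the lower bound, consider a drawing in either model. The face of a switch is bounded and contains the points just above $u$, or just above the path of $u$. So its boundary reaches higher than $y(u)$. Symmetrically, it reaches lower than $y(v)$. Hence
\begin{equation}\label{eq:geo}
y(u)<\max\{y(l'),y(r')\}\qquad\text{and}\qquad y(v)>\min\{y(l),y(r)\}.
\end{equation}

Let $\varphi$ be unsatisfiable. We show $y(\tau)-y(\sigma)\ge 2^kK$ by induction. The case $k=0$ is clear. For $k\ge1$, each marked edge of $G$ corresponds to an open interval of length at least $2^{k-1}K$, from the height of its tail to the height of its head. Together with \eqref{eq:geo}, this shows that every vertex of $G$ other than $\tau$ lies below some vertex of $G$, and every vertex other than $\sigma$ lies above one. So all the intervals lie between $y(\sigma)$ and $y(\tau)$.

Suppose that the intervals intersect pairwise. Then they have a common non-integer point $\theta$. Label a vertex of $G$ by $1$ exactly if it lies above $\theta$. By \eqref{eq:geo}, this labeling is valid, which contradicts Lemma~\ref{le:valid}. Thus two of the intervals are disjoint, and $y(\tau)-y(\sigma)\ge 2^kK$.
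\end{proof}

\begin{theorem}\label{th:height}
Consider the minimum height of a drawing of a shape, or of an upward-planar drawing with a given upward embedding. It is NP-hard to approximate either quantity within any constant factor. Under ETH, there is a constant $c>0$ such that neither can be approximated within $n^{c/\log\log n}$ in polynomial time.
\end{theorem}
\begin{proof}
Lemma~\ref{le:height} gives a gap of $2^k/(k+1)$ on instances with $n=O(K^{k+1})$ vertices. For every constant $k$, the reduction takes polynomial time. This proves the first statement.

For the second, reduce a 3-SAT formula with $\nu$ variables to a nested formula, so that $K=\nu^{O(1)}$, and let $k=\lceil\sqrt{\nu}\rceil$. Then $\log n=O(k\log k)$. Hence $k=\Omega(\log n/\log\log n)$, and the gap exceeds $n^{c/\log\log n}$ for a suitable constant $c>0$. Since $n=2^{o(\nu)}$, a polynomial-time algorithm with this ratio would solve 3-SAT in time $2^{o(\nu)}$.
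\end{proof}

\section{Open Problems}

Our bounds determine the exponent only for the total edge length. Can the height be approximated within $n^{\eps}$ for every $\eps>0$? This would make the exponent $1/2$ for the area tight. Indeed, a drawing of minimum area $A=\Omega(n)$ has a side of length at most $\sqrt A$, so applying such an algorithm in both directions would give area $O(n^{1+\eps}\sqrt A)=O(n^{1/2+\eps}A)$. What are the right exponents for the perimeter, the longest edge, and the ink? Does the ink of planar L-drawings remain hard to approximate when the ports may be chosen freely? Is there a constant-factor approximation for the area of shapes of bounded treewidth?

\end{document}
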